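\documentclass{amsproc}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{introques}{Question}
\renewcommand{\theintroques}{\Alph{introques}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Hopf algebras with $p^{n-2}$ group-like elements]{On Hopf algebras of dimension $p^n$ with $p^{n-2}$ group-like elements in characteristic $p$}
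\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk$ be an algebraically closed field of characteristic $p>0$. We show that a Hopf algebra of dimension $p^n$ over $\kk$ with at least $p^{n-2}$ group-like elements is either pointed, or an extension of $\kk[C_p]$ by a pointed Hopf algebra with all remaining simple comodules of dimension $p$. The bound $p^{n-2}$ is optimal for odd $p$. For $n=2$, this removes the restriction $p\le5$ from a theorem of Ng and Wang. As an application, a Hopf algebra $H$ of dimension $p^3$ is pointed or basic if $H$ or $H^*$ has a nontrivial group-like element, if $H$ is not simple, if $S^2\ne\id$, or if $p\le3$. The main tool is that the Grothendieck ring of an integral finite tensor category of dimension $p^n$ over $\kk$ is local modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

The classification of Hopf algebras of a given dimension begins with prime powers. Let $p$ be a prime. Over an algebraically closed field of characteristic zero, dimension $p$ was settled by Zhu \cite{Zhu}, and dimension $p^2$ was completed by Ng \cite{Ng}. In dimension $p^3$, Garc\'ia \cite{Ga} conjectured that every Hopf algebra is semisimple, pointed or basic, where \emph{basic} means that the dual is pointed. Recently, Zhen, Liu and Yu \cite{ZLY} settled dimension $pq$ in characteristic zero, and Guo, Li and Lu \cite{GLL} settled dimension $p$ in every characteristic other than $p$. Finite tensor categories of prime dimension in characteristic zero are treated in \cite{EGNO26}.

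Less is known when the characteristic is $p$. From now on, $\kk$ is an algebraically closed field of characteristic $p$. The Hopf algebras of dimension $p$ over $\kk$ were determined in \cite{NW19}, and the pointed ones of dimensions $p^2$ and $p^3$ were studied in \cite{WW} and \cite{NgW}. In \cite{NW}, Ng and Wang proved that a noncosemisimple Hopf algebra of dimension $p^n$ with $p^{n-1}$ group-like elements is pointed. They also posed the following question, and answered it affirmatively for $p\le5$.

\begin{introques}\label{QA}
Is every Hopf algebra of dimension $p^2$ over $\kk$ pointed?
\end{introques}

In dimension $p^3$ there are nonpointed examples, such as the dual of the restricted enveloping algebra $u(\mathfrak{sl}_2)$ for odd $p$. The natural analogue of Garc\'ia's conjecture is therefore the following.

\begin{introques}\label{QB}
Is every Hopf algebra of dimension $p^3$ over $\kk$ pointed or basic?
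\end{introques}

Our main result, Theorem \ref{thm:main}, holds for all $p$ and $n$ and contains both of the above results of \cite{NW}. It states that a Hopf algebra $H$ of dimension $p^n$ with at least $p^{n-2}$ group-like elements is pointed, unless $n\ge3$ and $H$ is an extension of $\kk[C_p]$ by a pointed Hopf algebra $K$ with
\[
H\cong K\oplus \big(M_p(\kk)^*\big)^{\oplus(p-1)p^{n-3}}\quad\text{as coalgebras.}
\]
The exceptional case occurs for every $n\ge3$, and for odd $p$ the theorem fails with $p^{n-3}$ in place of $p^{n-2}$. The case $n=2$ answers Question \ref{QA}.

We then apply the case $n=3$ to Question \ref{QB}. We show that a counterexample $H$ must be simple and involutory, and that neither $H$ nor $H^*$ can have a nontrivial group-like element (Theorem \ref{thm:p3}). We also show that there is none for $p\le3$ (Theorem \ref{thm:small}). We have not been able to exclude the remaining case for $p\ge5$, so Question \ref{QB} is not completely answered here.

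The proofs rest on Theorem \ref{thm:local}: the Grothendieck ring of an integral finite tensor category of dimension $p^n$ over $\kk$ is local modulo $p$. We need this generality because we apply it to a category of Hopf bimodules. Several ingredients come from earlier work. Rotation operators whose powers give a twist appear in the theory of Frobenius--Schur indicators \cite{KSZ,NS}, and the functor on which we let them act is a trace theory in the sense of \cite{Kal}. Lifting matrices rather than Hopf algebras is the method of \cite{GLL}, where the characteristic does not divide the dimension. Comparing a trace congruence with a trace bound, on a ring of orbit sums, is the method of \cite{ZLY}.

\section{Preliminaries and background}

All algebras and modules are finite-dimensional over $\kk$, and modules are left modules. We refer to \cite{Mont} for Hopf algebras and to \cite{EGNO} for tensor categories. For a Hopf algebra $H$, we write $G(H)$ for its group of group-like elements, $\Irr(H)$ for the set of classes of simple modules, and $\Gr(H)$ for the Grothendieck ring. The projective cover of $V$ is $P(V)$, and $\kk_\beta$ is the one-dimensional module given by $\beta\in G(H^*)$. We call $H$ \emph{simple} if its only normal Hopf subalgebras are $\kk$ and $H$.

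Since $H$ is a Frobenius algebra, and $X\ot H$ and $H\ot X$ are free for every module $X$, we have
\begin{equation}\label{eq:reg}
\begin{gathered}
{[H]}=\sum_{V\in\Irr(H)}\dim V\,[P(V)]=\sum_{V\in\Irr(H)}\dim P(V)\,[V],\\
x[H]=[H]x=\dim(x)[H]\quad\text{for all }x\in\Gr(H).
\end{gathered}
\end{equation}
The socle of $P(V)$ is simple. It is obtained from $V$ by twisting with $S^{\pm2}$ and tensoring with a one-dimensional module \cite[Prop.~6.4.2 and Lem.~6.4.4]{EGNO}; see also \cite[\S2]{EO}.

By the Nichols--Zoeller theorem \cite{NZ}, Hopf modules over a Hopf subalgebra are free. In particular, $G(H)$ and $G(H^*)$ are $p$-groups when $\dim H=p^n$. Radford's formula \cite{Rad76} gives $S^{4\dim H}=\id$, and $S^4=\id$ if $H$ and $H^*$ are unimodular. We also use the following results.

\begin{lem}\label{lem:known}
Let $H$ be a Hopf algebra.
\begin{enumerate}[label=\rm(\roman*)]
\item \cite[Lem.~3.2]{NW} If $V$ is a simple module and $G\le G(H^*)$ is a $p$-group with $\kk_\beta\ot V\cong V$ for all $\beta\in G$, then $|G|$ divides $\dim V$.
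\item \cite[Lem.~2.2]{NW} Let $1\to A\to H\to\overline H\to1$ be exact. If $A$ is local and $\overline H$ is basic, then $H$ is basic. If $A$ and $\overline H$ are connected, so is $H$.
\item \cite[Thm.~2.1]{NW19} If $\dim H=p$, then $H$ is local or $H\cong\kk[C_p]^*$.
\item \cite[Thm.~0.1]{Mas} If $H$ is connected and semisimple, then it is commutative.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:grading}
Suppose $\Irr(H)$ is partitioned into nonempty unions of blocks $\OO_i$, $i\in\Z/p$, and let $e_i$ be the corresponding central idempotents. Suppose that all composition factors of $V\ot W$ lie in $\OO_{i+j}$ whenever $V\in\OO_i$ and $W\in\OO_j$. Then the $e_i$ span a central Hopf subalgebra isomorphic to $\kk[C_p]^*$, with quotient Hopf algebra $He_0$.
\end{lem}
\begin{proof}
The element $\Delta(e_l)$ acts on $He_i\ot He_j$ as the scalar $\delta_{l,i+j}$. Hence $\Delta(e_l)=\sum_ie_i\ot e_{l-i}$. Moreover, $\kk\in\OO_0$, so $\epsilon(e_i)=\delta_{i,0}$.
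\end{proof}

We end this section with two facts from linear algebra.

\begin{lem}\label{lem:galois}
Let $\kk_0\subseteq\kk$ be a finitely generated field and $\lambda\in\kk_0^\times\setminus\{1\}$. There is a prime $\ell\ne p$, equal to $2$ if $\lambda=-1$, with the following property. If $T_j$, for $j\ge1$, is an operator on a $\kk_0$-space $E_j$ such that $T_j^{\ell^j}-\lambda$ is nilpotent, then $\dim E_j\to0$ in $\Z_\ell$.
\end{lem}
\begin{proof}
The irreducible factors of the characteristic polynomial of $T_j$ are minimal polynomials of $\ell^j$-th roots $\mu$ of $\lambda$. So it suffices to show that $e=[\kk_0(\mu):\kk_0]$ is divisible by a power of $\ell$ which tends to infinity with $j$.

If $\lambda$ is a root of unity, let $\ell$ divide its order. Then $\ell^{j+1}$ divides the order of $\mu$. Let $\mathbb F_q$ be the algebraic closure of $\mathbb F_p$ in $\kk_0$. Then $e=[\mathbb F_q(\mu):\mathbb F_q]$ is a multiple of the order of $q$ modulo $\ell^{j+1}$. This order tends to infinity and divides $(\ell-1)\ell^j$.

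Otherwise $\lambda$ is transcendental, and $v(\lambda)\ne0$ for some discrete valuation $v$ of $\kk_0$. Take any $\ell\ne p$. Taking norms in $\mu^{\ell^j}=\lambda$ gives $\ell^j\mid e\,v(\lambda)$.
\end{proof}

Let $\mathbb W$ be the ring of Witt vectors of $\kk$. For a square matrix $A$ over $\kk$, choose a lift $\tilde A$ over $\mathbb W$ and put
\[
\tr_j(A)=\tr\big(\tilde A^{p^j}\big)\in\mathbb W/p^{j+1}\mathbb W .
\]
For a word $w=\alpha_1\cdots\alpha_l$, we write $A_w=A_{\alpha_1}\cdots A_{\alpha_l}$. Let $\Omega_i$ be a set of representatives, up to rotation, of the words of length $p^i$ which are not proper powers.

\begin{lem}\label{lem:lift}
The value $\tr_j(A)$ is independent of the lift, and $\tr_j(AB)=\tr_j(BA)$ for rectangular matrices $A,B$. If all eigenvalues of $A$ are $0$ or $1$, then $\tr_j(A)$ is the multiplicity of $1$. Moreover,
\begin{equation}\label{eq:words}
\tr_j\Big(\sum_\alpha A_\alpha\Big)=\sum_{i=0}^jp^i\sum_{w\in\Omega_i}\tr_{j-i}(A_w).
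\end{equation}
\end{lem}
\begin{proof}
For matrices $B_\alpha$ over $\mathbb W$, grouping the words of length $p^j$ into rotation classes gives
\[
\tr\Big(\big(\textstyle\sum_\alpha B_\alpha\big)^{p^j}\Big)=\displaystyle\sum_{i=0}^jp^i\sum_{w\in\Omega_i}\tr\big(B_w^{p^{j-i}}\big).
\]
Take $B_1=\tilde A$ and $B_2\equiv0\pmod p$. Every term involving $B_2$ is divisible by $p^{i+p^{j-i}}$, and hence by $p^{j+1}$. This proves independence of the lift, and \eqref{eq:words} follows. Cyclicity follows from that of the trace. For the remaining assertion, make $A$ triangular and choose a triangular lift with diagonal entries $0$ and $1$.
\end{proof}

\section{Grothendieck rings in dimension $p^n$}

In this section, $\CC$ is an integral finite tensor category over $\kk$ of Frobenius--Perron dimension $N=p^n$. By \cite[Prop.~2.6]{EO}, we may take $\CC$ to be the category of modules over a quasi-Hopf algebra of dimension $N$. Let $R$ be the regular module. We suppress associativity constraints and write $X^m$ for $X^{\ot m}$.

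For $Y\in\CC$, let $\Phi(Y)$ be the quotient of $\bigoplus_Z\Hom(Y\ot Z,Z\ot R)$, where $Z$ runs over the projective objects, by the relations
\begin{equation}\label{eq:rel}
[h\circ(1_Y\ot g)]=[(g\ot1_R)\circ h]\quad\text{for } g:Z\to Z',\ \ h:Y\ot Z'\to Z\ot R.
\end{equation}
Thus $\Phi$ is a contravariant functor. For $X\in\CC$ and $m\ge0$, we define
\[
\rho_{X,m}:\Phi(X^m)\to\Phi(X^m),\qquad [f]\mapsto[1_X\ot f].
\]
Here $f:X^m\ot Z\to Z\ot R$, and $1_X\ot f$ is read as a morphism $X^m\ot Z'\to Z'\ot R$ with $Z'=X\ot Z$. This map respects \eqref{eq:rel}. With $\theta_Y=\rho_{Y,1}$, we have
\begin{equation}\label{eq:root}
\rho_{X,m}^{\,m}=\theta_{X^m}\quad\text{for } m\ge1.
\end{equation}

\begin{lem}\label{lem:Phi}
There is a natural isomorphism $\Phi(Y)\cong\Hom(Y\ot R,R)$, and $\dim\Phi(Y)=N\dim Y$. Moreover, fix $X$ and put $\FF_m=\Phi(X^m)$. There are finitely many linear maps $c_\alpha:\FF_m\to\FF_{m+1}$ and $a_\alpha:\FF_{m+1}\to\FF_m$, defined for all $m\ge0$, such that
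\[
\rho_{X,m}=\sum_\alpha a_\alpha c_\alpha\ \text{ on }\FF_m,\qquad c_\alpha a_\beta=a_\beta c_\alpha\ \text{ on }\FF_{m+1}.
\]
\end{lem}
\begin{proof}
We have $\Hom(Z\ot R,T)\cong\Hom(R,{}^*Z\ot T)\cong\Hom_\kk(Z,T)$, naturally in $Z$ and $T$. Hence $Z\ot R\cong\Hom(R,Z)\ot_\kk R$, naturally in $Z$. Let $\delta:R\to R\ot R$ correspond to $\id_R$. By naturality, for every basis $\{z_\alpha\}$ of $\Hom(R,Z)$, the maps $(z_\alpha\ot1)\delta$ exhibit $Z\ot R$ as a direct sum of copies of $R$.

Thus each $f:Y\ot Z\to Z\ot R$ is uniquely of the form $\sum_\alpha(z_\alpha\ot1)\delta f_\alpha$, with $f_\alpha:Y\ot Z\to R$. The assignment
\[
f\mapsto\sum_\alpha f_\alpha\circ(1_Y\ot z_\alpha)\in\Hom(Y\ot R,R)
\]
is independent of the basis and respects \eqref{eq:rel}. By \eqref{eq:rel}, it is inverse to $u\mapsto[\delta u]$. This proves the first assertion, since $Y\ot R$ is free of rank $\dim Y$.

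Now let $\{\xi_\alpha\}$ be a basis of $\Hom(R,X\ot R)$, and write $1_X\ot\delta=\sum_\alpha(\xi_\alpha\ot1)\delta y_\alpha$ with $y_\alpha:X\ot R\to R$. Under the above isomorphism,
\[
\rho_{X,m}(u)=\sum_\alpha y_\alpha\circ(1_X\ot u)\circ(1_{X^m}\ot\xi_\alpha).
\]
The maps $c_\alpha(u)=y_\alpha\circ(1_X\ot u)$ and $a_\alpha(v)=v\circ(1_{X^m}\ot\xi_\alpha)$ have the required properties.
\end{proof}

\begin{lem}\label{lem:unip}
The operator $\theta_Y$ is unipotent for every $Y\in\CC$.
\end{lem}
\begin{proof}
We first check that $\theta$ is a natural automorphism of $\Phi$. Let $f:Y\ot Z\to Z\ot R$ and $g:Y'\to Y$. Applying \eqref{eq:rel} to $g\ot1_Z$ gives
\[
\Phi(g)\theta_Y[f]=[g\ot f]=[1_{Y'}\ot (f\circ(g\ot1_Z))]=\theta_{Y'}\Phi(g)[f].
\]
Next, put $Z'={}^*Y\ot Z$ and let $\nu:Y\ot Z'\to Z$ be the evaluation. By adjunction, $f=(\nu\ot1_R)(1_Y\ot f')$ for some $f':Z\to Z'\ot R$. By \eqref{eq:rel},
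\[
\theta_Y[f'\nu]=[(1_Y\ot f')(1_Y\ot\nu)]=[f].
\]
So $\theta_Y$ is surjective, and hence invertible.

Suppose $\theta_R$ has an eigenvalue $\lambda\ne1$, of multiplicity $s>0$. Choose a finitely generated field $\kk_0$ which contains $\lambda$ and over which the quasi-Hopf algebra and $\delta$ are defined. Then every $\rho_{R,m}$ is defined over $\kk_0$. Since $R^m$ is free of rank $N^{m-1}$, naturality shows that the generalized $\lambda$-eigenspace of $\theta_{R^m}$ has dimension $N^{m-1}s$. By \eqref{eq:root}, this space is stable under $\rho_{R,m}$. Lemma \ref{lem:galois} now gives $N^{\ell^j-1}s\to0$ in $\Z_\ell$ for some prime $\ell\ne p$. This is impossible because $N$ is a power of $p$.

Therefore $\theta_R$ is unipotent. A surjection from a free module onto $Y$ embeds $\Phi(Y)$ in a sum of copies of $\Phi(R)$, compatibly with $\theta$.
\end{proof}

\begin{lem}\label{lem:faithful}
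The assignment $X\mapsto\rho_{X,0}$ defines an injective ring homomorphism $\Gr(\CC)/p\to\End_\kk(\Phi(\one))$.
\end{lem}
\begin{proof}
Multiplicativity is clear. Let $0\to X'\to X\to X''\to0$ be exact, and let $f:Z\to Z\ot R$ with $Z$ projective. Then $X\ot Z\cong(X'\ot Z)\oplus(X''\ot Z)$. In this decomposition, $1_X\ot f$ is block triangular, with diagonal blocks $1_{X'}\ot f$ and $1_{X''}\ot f$. By \eqref{eq:rel}, its class is the sum of the classes of these blocks. This proves additivity.

Let $\epsilon:R\to\one$ be the counit. Define a linear form $\varphi$ on $\Phi(\one)$ by sending $[f]$ to the trace of $(1_Z\ot\epsilon)f\in\End(Z)$ acting on $\Hom(Z,\one)$. For a simple object $U$, take $Z=P({}^*U)$. By projectivity, we can choose $f$ with $(1_Z\ot\epsilon)f=1_Z$. Then, in $\kk$,
\[
\varphi(\rho_{X,0}[f])=\dim\Hom(X\ot Z,\one)=\dim\Hom(Z,{}^*X)=[X:U].
\]
So $\rho_{X,0}$ determines the class of $X$ modulo $p$. Every element of $\Gr(\CC)/p$ is the class of an object, and injectivity follows.
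\end{proof}

\begin{thm}\label{thm:local}
Let $\CC$ be an integral finite tensor category over $\kk$ of Frobenius--Perron dimension $p^n$. Then the kernel of $\dim:\Gr(\CC)/p\to\mathbb F_p$ is a nilpotent ideal.
\end{thm}
\begin{proof}
The ring $\Gr(\CC)/p$ is finite, so it suffices to show that every idempotent in the kernel is zero. Represent such an idempotent by an object $X$. Then $p\mid\dim X$, and $\rho_{X,0}$ is idempotent, say of rank $s$.

Let $w$ be a word of length $l$ in the indices of Lemma \ref{lem:Phi}. The corresponding product of the operators $a_\alpha c_\alpha$ on $\FF_m$ equals $a_wc_w$. For every $i$,
\[
\tr_i(a_wc_w|_{\FF_m})=\tr_i(c_wa_w|_{\FF_{m+l}})=\tr_i(a_wc_w|_{\FF_{m+l}}).
\]
The words in \eqref{eq:words} have lengths dividing $p^j$. Therefore
\[
\tr_j(\rho_{X,0})=\tr_j(\rho_{X,p^j}).
\]
By \eqref{eq:root} and Lemma \ref{lem:unip}, the operator $\rho_{X,p^j}$ is unipotent. So Lemma \ref{lem:lift} turns this equality into
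\[
s\equiv N(\dim X)^{p^j}\equiv0\pmod{p^{j+1}}.
\]
As $j$ is arbitrary, $s=0$. By Lemma \ref{lem:faithful}, the idempotent is zero.
\end{proof}

\section{The antipode and projective modules}

In this section, $H$ is a Hopf algebra of dimension $N=p^n$. We derive the consequences of Theorem \ref{thm:local} that are needed later. The operator in the first proof is the cyclic operator of Connes and Moscovici \cite{CM}.

\begin{lem}\label{lem:S2}
The order of $S^2$ is a power of $p$.
\end{lem}
\begin{proof}
Since $S^{4N}=\id$, we may assume that $p$ is odd. We must show that the involution $\tau=S^{2N}$ is trivial. Let $b$ be the dimension of its $1$-eigenspace minus that of its $(-1)$-eigenspace. This is an odd integer.

For modules $X$ and $Y$, the space $\kk\ot_H(X\ot Y)$ is the quotient of $X\ot Y$ by the relations $[hx\ot y]=[x\ot S(h)y]$. Hence
\[
T[h^0\ot h^1\ot\cdots\ot h^m]=[h^1\ot\cdots\ot h^m\ot S^2(h^0)]
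\]
defines an operator on $\kk\ot_HH^{\ot(m+1)}$. We identify this space with $H^{\ot m}$ by $y\mapsto[1\ot y]$. Then $T^{m+1}=(S^2)^{\ot m}$, so $(T^N)^{m+1}=\tau^{\ot m}$.

The $(-1)$-eigenspace of $\tau^{\ot m}$ has dimension $(N^m-b^m)/2$. We apply Lemma \ref{lem:galois} with $m+1=2^j$, over a finitely generated field of definition of $H$. It gives $N^{2^j-1}-b^{2^j-1}\to0$ in $\Z_2$. This sequence converges to $N^{-1}-b^{-1}$, and so $b=N$.
\end{proof}

\begin{prop}\label{prop:div}
If $H$ is nonsemisimple, then $p$ divides the dimension of every projective $H$-module.
\end{prop}
\begin{proof}
Suppose not. The classes of projective modules span an ideal of $\Gr(H)/p$, and by Theorem \ref{thm:local} this ideal contains a unit. So the classes $[P(V)]$ span $\Gr(H)/p$, and hence form a basis. Write $1=\sum_Vb_V[P(V)]$. By uniqueness, $b_V$ is constant on the orbits of the double dual. These orbits have $p$-power size by Lemma \ref{lem:S2}. Taking dimensions, we find an indecomposable projective module $P\cong P^{**}$ with $p\nmid\dim P$.

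We finish as in \cite[Lem.~3.3]{NW}. View an isomorphism $\phi:P\to P^{**}$ as a linear operator on $P$, and let $q$ be the order of $S^2$. Then $\phi^q$ lies in the local algebra $\End_H(P)$, so it has a single eigenvalue. Since $q$ is a power of $p$, so does $\phi$, and thus $\tr\phi\ne0$. Now $\tr\phi$ is the composite
\[
\kk\to P\ot P^*\xrightarrow{\ \phi\ot1\ }P^{**}\ot P^*\to\kk.
\]
Hence $\kk$ is projective and $H$ is semisimple, a contradiction.
\end{proof}

\begin{prop}\label{prop:ss}
If $p$ is odd and $H$ is semisimple, then $H$ is commutative.
\end{prop}
\begin{proof}
Hopf subalgebras of $H$ are semisimple, so the $p$-group $G(H)$ is trivial. Thus $H$ and $B=H^*$ are unimodular. Hence $S^4=\id$, and $S^2=\id$ by Lemma \ref{lem:S2}. The integral $\Lambda\in H$ with $\epsilon(\Lambda)=1$ is then cocommutative \cite[Thm.~3]{Rad94}, that is, a trace on $B$. For a projective $B$-module $P$, let $\tau(P)\in\kk$ be the value of $\Lambda$ on its Hattori--Stallings rank. Thus $\tau(Be)=\Lambda(e)$ for an idempotent $e$.

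The following computation is standard (cf. \cite{Lo,BBG}). Let $X$ be a $B$-module with character $\chi_X\in H$. Identify $B\ot X$ with a free module through $b\ot x\mapsto b_1\ot b_2x$. The projection onto $Be\ot X$ then becomes $1\ot x\mapsto e_1\ot S(e_2)x$. Hence
\[
\tau(Be\ot X)=\Lambda(e_1)\chi_X(S(e_2))=(\Lambda\chi_{X^*})(e)=\dim X\cdot\tau(Be).
\]
Put $z=\sum_{U\in\Irr(B)}\tau(P(U))[U]\in\Gr(B)\ot\kk$. Since $\Hom(P\ot X,U)\cong\Hom(P,U\ot X^*)$, the last identity says that $z[X^*]=(\dim X)z$. Also $\dim z=\tau(B)=1$, so $z$ is a unit by Theorem \ref{thm:local}. Therefore $[X^*]=\dim X$ in $\Gr(B)\ot\kk$ for all $X$, and the only simple $B$-module is trivial. So $H$ is connected, and Lemma \ref{lem:known}(iv) applies.
\end{proof}

\section{Hopf algebras of dimension $p^n$ with $p^{n-2}$ group-like elements}

In this section, we prove the main theorem. We begin with its arithmetic part. The inequality $a_i\ge1$ below is the trace argument of \cite[\S3.2]{ZLY}. In our situation the resulting estimate is an equality, and we use this to determine the classes of the projective modules.

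\begin{lem}\label{lem:ring}
Let $L$ be a ring with a $\Z$-basis $u_0=1,u_1,\dots,u_{t-1}$ and nonnegative structure constants, where $1<t<p$. Let $d:L\to\Z$ be a ring homomorphism with $d_i=d(u_i)>0$. Assume the following.
\begin{enumerate}[label=\rm(\alph*)]
\item For every $x\in L$, the element $x-d(x)$ is nilpotent modulo $p$.
\item There is $r=\sum_im_iu_i$, with all $m_i\ge1$, such that $d(r)=p$ and $xr=rx=d(x)r$ for all $x\in L$.
\item There are $q_0,\dots,q_{t-1}\in L$, with nonnegative coefficients, which span an ideal of $L_\Q$ and satisfy $d(q_i)=pm_i$ and $\sum_id_iq_i=pr$.
\end{enumerate}
Then $m_i=1$ and $q_i=r$ for all $i\ne0$.
\end{lem}
\begin{proof}
Let $T_W$ be the character of an $L_\Q$-module $W$, and let $T$ be that of the left regular module. Since $W$ contains an $L$-stable lattice, (a) gives
\[
T_W(x)\equiv d(x)\dim W\pmod p\quad\text{for }x\in L.
\]
Left multiplication by $u_i$ is a nonnegative matrix with the positive eigenvector $d$. So all eigenvalues of $u_i$ have absolute value at most $d_i$, and
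\[
a_i(W)=\big(d_i\dim W-T_W(u_i)\big)/p
\]
is a nonnegative integer. It is additive in $W$, and $a_0(W)=0$. Put $a_i=a_i(L_\Q)$.

Let $i\ne0$. The coefficient of $u_j$ in $u_iu_j$ is at most $d_i$, and it is zero for $j=0$. So $T(u_i)\le(t-1)d_i$, and $a_i\ge1$. On the other hand, $T(r)=p$ by (b), which gives $\sum_{i\ne0}m_ia_i=t-1$. Therefore
\begin{equation}\label{eq:tight}
m_i=a_i=1\quad\text{and}\quad T(u_i)=td_i-p\qquad\text{for }i\ne0.
\end{equation}

We claim that $L_\Q$ is semisimple. The central idempotent $r/p$ generates a one-dimensional ideal. So the character $d$ occurs exactly once in the regular module, and $r$ annihilates every other simple module $W$. For such a $W$, we have $\sum_im_ia_i(W)=\dim W>0$, so $a_i(W)\ge1$ for some $i\ne0$. Since $a_i=1$, the module $W$ also occurs exactly once. Thus $\dim L_\Q=\sum_W\dim W\le\dim L_\Q/\operatorname{rad}L_\Q$, which proves the claim. In particular, the form $(x,y)\mapsto T(xy)$ is nondegenerate.

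Since $t<p$ and $d_i<p$, we have $T(u_i)\equiv td_i\not\equiv0\pmod p$. So $T(u_i)>0$ for all $i$. This has two consequences. First, $m_0t\le T(r)=p<td_i$ by \eqref{eq:tight}, and so $m_0<d_i$ for $i\ne0$. Second, $T(q_i)=pb_i$ with integers $b_i\ge1$. By (c), $\sum_id_ib_i=p=m_0+\sum_{i\ne0}d_i$, that is,
\[
b_0+\sum_{i\ne0}d_i(b_i-1)=m_0 .
\]
This forces $b_i=m_i$ for all $i$. Hence $T=d$ on the ideal spanned by the $q_i$. It follows that $T((q_i-m_ir)x)=0$ for all $x\in L$, and so $q_i=m_ir$.
\end{proof}

Now let $\dim H=p^n$ and $G=G(H^*)$. The group $G$ acts on $\Irr(H)$ on the left and on the right by tensor product. Let $\OO_0\ni\kk,\ \OO_1,\dots,\OO_{t-1}$ be the left orbits. Choose $V_i\in\OO_i$, and let $G_i$ be its stabilizer. By Lemma \ref{lem:known}(i), $d_i=\dim V_i/|G_i|$ is an integer, and \eqref{eq:reg} gives
\begin{equation}\label{eq:count}
\sum_id_i\dim P(V_i)=p^n/|G|.
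\end{equation}
Consider the elements
\[
u_i=\frac1{|G|}\sum_{V\in\OO_i}[V]\in\Gr(H)_\Q,
\]
and let $L=\bigoplus_i\Z u_i$. Then $u_0$ is idempotent, $\dim u_i=d_i$, and $u_0[V]=|G_i|u_i$ for $V\in\OO_i$.

\begin{lem}\label{lem:L}
Suppose every $\OO_i$ is stable under the right action of $G$. Then $u_0$ is central, and $L$ is a ring with unit $u_0$ and nonnegative structure constants. Moreover, $x-\dim(x)u_0$ is nilpotent in $L/pL$ for every $x\in L$.
\end{lem}
\begin{proof}
By duality, the right orbits are stable under the left action. So the left and right orbits coincide, and $u_0$ is central.

Identify $H$-modules with right $H^*$-comodules. Then $A=\kk[G]\subseteq H^*$ is an algebra in the category of $H$-modules, and $\Hom_H(\kk,A)=\kk$. Let $\DD={}_A\mathcal M_A^{H^*}$ be its category of bimodules. Left and right Hopf modules over $A$ are free, so $\ot_A$ is exact in both variables. Hence $\mathcal M_A^{H^*}$ has an exact internal Hom, and it is an indecomposable exact module category \cite[Ex.~7.9.8 and Prop.~7.9.7]{EGNO}. Consequently, $(\DD,\ot_A)$ is a finite tensor category of Frobenius--Perron dimension $p^n$ \cite[Cor.~3.43]{EO}. The map $M\mapsto\dim M/|G|$ is a positive character of $\Gr(\DD)$ with integer values. It is therefore the Frobenius--Perron dimension, and $\DD$ is integral.

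For $M\in\DD$, we have $\kk_\beta\ot M\cong M$ for all $\beta\in G$. So $\pi(M)=[M]/|G|$ is a nonnegative integral combination of the $u_i$. Let $G$ act on $M\ot M'$ by $m\ot m'\mapsto m\beta^{-1}\ot\beta m'$. This action commutes with $H$, and it makes $M\ot M'$ a free $\kk[G]$-module with coinvariants $M\ot_AM'$. Since $\kk[G]$ is local, $M\ot M'$ has a filtration with $|G|$ factors, each isomorphic to $M\ot_AM'$. Hence $\pi(M\ot_AM')=\pi(M)\pi(M')$.

Finally, each $u_i$ equals $\pi(M)$ for some $M\in\DD$. Indeed, the objects of $\DD$ are the modules over the skew group algebra $H\rtimes(G\times G)$, where $G\times G$ acts by the left and right winding automorphisms. The stabilizer $\Gamma\le G\times G$ of $V_i$ is a $p$-group, so $H^2(\Gamma,\kk^\times)$ is trivial. Thus $V_i$ extends to $H\rtimes\Gamma$. The induced module $M$ restricts to $\bigoplus_{V\in\OO_i}V$, as required.

So $\pi:\Gr(\DD)\to L$ is a surjective ring homomorphism which preserves dimensions, and the structure constants of $L$ are nonnegative. The last assertion is Theorem \ref{thm:local} for $\DD$.
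\end{proof}

\begin{thm}\label{thm:basic}
Let $H$ be a Hopf algebra of dimension $p^n$ over $\kk$ with $|G(H^*)|\ge p^{n-2}$. If $H$ is not basic, then $n\ge3$, $|G(H^*)|=p^{n-2}$, and there is a central extension
\[
1\to\kk[C_p]^*\to H\to\overline H\to1
\]
with $\overline H$ basic, such that $H\cong\overline H\times M_p(\kk)^{(p-1)p^{n-3}}$ as algebras.
\end{thm}
\begin{proof}
We keep the above notation. Since $H$ is not basic, $t>1$. Note that $\dim V_i>1$ for $i\ne0$.

Suppose first that $H$ is semisimple. If $p$ is odd, then $H$ is basic by Proposition \ref{prop:ss}. If $p=2$, then \eqref{eq:count} says that $1+\sum_{i\ne0}d_i^2|G_i|$ is $2$ or $4$. As $d_i|G_i|>1$, each summand with $i\ne0$ is either $2$ or at least $4$, which is impossible. So $H$ is nonsemisimple.

By Proposition \ref{prop:div}, $\dim P(V_i)=pm_i$ for some integers $m_i\ge1$. Since $t>1$, equation \eqref{eq:count} gives
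\begin{equation}\label{eq:p}
|G|=p^{n-2}\quad\text{and}\quad\sum_id_im_i=p.
\end{equation}
In particular, $t\le p$. So a $p$-group which permutes the orbits $\OO_i$ and fixes $\OO_0$ must fix all of them. This applies to the right action of $G$ and, by Lemma \ref{lem:S2}, to the double dual. Thus Lemma \ref{lem:L} applies, and the socle of $P(V_i)$ lies in $\OO_i$.

Put $r=\sum_im_iu_i$ and $q_i=u_0[P(V_i)]$. By \eqref{eq:reg},
\[
p|G|\,r=[H]=u_0[H]=|G|\sum_id_iq_i .
\]
The $q_i$ span an ideal of $L_\Q$, because the classes of projective modules span an ideal of $\Gr(H)$. So conditions (a), (b) and (c) of Lemma \ref{lem:ring} hold, with $d=\dim$.

Suppose $t<p$. Then $q_1=r$ and $m_1=1$. Since $r$ involves $u_0$, the module $P(V_1)$ is not simple. Its top and its socle therefore give two composition factors in $\OO_1$. So the coefficient of $u_1$ in $q_1$ is at least $2$, which contradicts $m_1=1$.

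Hence $t=p$, and \eqref{eq:p} gives $d_i=m_i=1$ for all $i$. Each product $u_iu_j$ has dimension $1$, so it is a basis element. As $u_ir=ru_i=r$, the $u_i$ form a group of order $p$. For $i\ne0$, we have
\[
1<\dim V_i=|G_i|\le\dim P(V_i)=p.
\]
Thus $V_i$ is projective of dimension $p$, and $|\OO_i|=p^{n-3}$. In particular, $n\ge3$. Each module in $\OO_i$, for $i\ne0$, gives a block $M_p(\kk)$, and the remaining blocks have only one-dimensional simple modules. After relabelling the orbits by $\Z/p$, Lemma \ref{lem:grading} completes the proof.
\end{proof}

Dualizing, we obtain the main theorem.

\begin{thm}\label{thm:main}
Let $H$ be a Hopf algebra of dimension $p^n$ over an algebraically closed field $\kk$ of characteristic $p$, with $|G(H)|\ge p^{n-2}$. Then one of the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item $H$ is pointed.
\item $n\ge3$, $|G(H)|=p^{n-2}$, and there is an exact sequence
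\[
1\to K\to H\to\kk[C_p]\to1
\]
with $K$ pointed, such that $H$ is the direct sum of $K$ and $(p-1)p^{n-3}$ simple subcoalgebras of dimension $p^2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:p2}
Every Hopf algebra of dimension at most $p^2$ dividing $p^2$ is pointed and basic. In particular, the $14$ Hopf algebras listed in \cite{WW} are all the Hopf algebras of dimension $p^2$ over $\kk$.
\end{cor}

\begin{remark}
Let $n\ge3$.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $C_p$ act on $E=C_p\times C_p$ by a nontrivial automorphism. There are $p$ fixed points and $p-1$ free orbits. So the cocommutative Hopf algebra $J=\kk[E]^*\rtimes\kk[C_p]$ has $p$ characters and $p-1$ simple modules of dimension $p$. Hence $J^*\ot\kk[C_p^{n-3}]$ falls under case (ii) of Theorem \ref{thm:main}.
\item For odd $p$, the Hopf algebra $u(\mathfrak{sl}_2)^*\ot\kk[C_p^{n-3}]$ has dimension $p^n$, exactly $p^{n-3}$ group-like elements, and a simple comodule of dimension $2$. So the bound $p^{n-2}$ cannot be lowered.
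\end{enumerate}
\end{remark}

\section{Hopf algebras of dimension $p^3$}

In this last section, we apply Theorem \ref{thm:main} to Question \ref{QB}.

\begin{lem}\label{lem:ext}
Let $1\to\kk[C_p]^*\to H\to\overline H\to1$ be exact, with $\dim\overline H=p^2$. If $G(H)$ is trivial, then $H$ is connected.
\end{lem}
\begin{proof}
By Lemma \ref{lem:known}(ii), it suffices to show that $\overline H$ is connected. Suppose not. Since $\overline H$ is pointed, the number of characters of $B=\overline H{}^*$ is then divisible by $p$. By \cite[Thm.~2.2]{Sch}, $H^*=\bigoplus_{i=0}^{p-1}Bw^i$ is a crossed product, where $w$ is a unit normalizing $B$ and $w^p\in B$. Conjugation by $w$ defines an action of $C_p$ on the characters of $B$. This action fixes the counit, so it fixes another character $\chi$. Setting $\chi(w)=\chi(w^p)^{1/p}$ extends $\chi$ to a nontrivial character of $H^*$, a contradiction.
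\end{proof}

\begin{thm}\label{thm:p3}
Let $H$ be a Hopf algebra of dimension $p^3$ over $\kk$. Then $H$ is pointed or basic if any one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item $G(H)$ or $G(H^*)$ is nontrivial;
\item $H$ is not simple;
\item $S^2\ne\id$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose $H$ is neither pointed nor basic. Then the same is true of $H^*$.

(i) By duality, we may assume that $G(H^*)$ is nontrivial. Theorem \ref{thm:basic} gives a central Hopf subalgebra $A\cong\kk[C_p]^*$ whose quotient $\overline H$ has exactly $p$ characters. By Lemma \ref{lem:ext}, $G(H)$ is nontrivial. So Theorem \ref{thm:main} gives a surjection $\varpi:H\to\kk[C_p]$ which is trivial on $G(H)$.

Since $A$ is connected, $\varpi$ factors through $\overline H$. Since $\overline H$ is pointed, the induced map $G(\overline H)\to C_p$ is surjective \cite[Cor.~5.3.5]{Mont}. Its kernel contains the image of $G(H)$. This image is nontrivial, because $H^{co\,\overline H}=A$ has no nontrivial group-like element. Hence $|G(\overline H)|=p^2$. Then $\overline H$ is the group algebra of a $p$-group and has only one character, a contradiction.

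(ii) After dualizing if necessary, we have an exact sequence $1\to A\to H\to\overline H\to1$ with $\dim A=p$. If $A$ is local, then $H$ is basic by Corollary \ref{cor:p2} and Lemma \ref{lem:known}(ii). Otherwise $A\cong\kk[C_p]^*$. By (i), $G(H)$ is trivial, so $H$ is connected by Lemma \ref{lem:ext}. Both cases contradict our assumption.

(iii) By (i), $H$ and $H^*$ are unimodular, so $S^4=\id$. If $p$ is odd, then $S^2=\id$ by Lemma \ref{lem:S2}. The case $p=2$ is contained in the next theorem, whose proof uses (iii) only for $p=3$.
\end{proof}

\begin{thm}\label{thm:small}
If $p\le3$, then every Hopf algebra of dimension $p^3$ over $\kk$ is pointed or basic.
\end{thm}
\begin{proof}
Let $H$ be a counterexample. By Theorem \ref{thm:p3}(i) and (ii), $H$ is simple, and $\kk$ is its only one-dimensional module. We first observe that the following situation cannot occur:
\begin{itemize}
\item[$(*)$] $|\Irr(H)|=p$, and every nontrivial simple module $V$ is projective and satisfies $V\ot V^*\cong P(\kk)$.
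\end{itemize}
Indeed, in this situation each simple module lies in a block of its own, so $[V][V^*]=(\dim V)^2$. A nonnegative matrix with a nonnegative inverse is monomial. Hence the elements $[V]/\dim V$, for $V\in\Irr(H)$, form a group of order $p$. By Lemma \ref{lem:grading}, $H$ is not simple.

Let $p=2$. By \eqref{eq:reg}, there is exactly one nontrivial simple module $V$, and $\dim V=2$ and $\dim P(V)\le3$. The socle of $P(V)$ has dimension $2$, so $V$ is projective and $\dim P(\kk)=4$. The projective module $V\ot V^*$ has $P(\kk)$ as a summand, and so $(*)$ holds.

Let $p=3$. Then $S^2=\id$, so $P(V)$ has socle $V$ for every simple module $V$. Thus either $P(V)=V$ or $\dim P(V)\ge2\dim V$. By Propositions \ref{prop:ss} and \ref{prop:div}, $\dim P(V)=3m_V$ for some integers $m_V$. With $r=\sum_Vm_V[V]$, equation \eqref{eq:reg} gives
\[
\sum_Vm_V\dim V=9\quad\text{and}\quad[V]r=(\dim V)r.
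\]
Hence the nontrivial simple modules have dimension $2$ or $3$, and $m_V\ge2$ if $\dim V=2$. We distinguish three cases.

\emph{Case 1: some $2$-dimensional simple module $V$ is self-dual.} We argue as in \cite{St}. The invariant bilinear form on $V$ is unique up to a scalar. Its transpose is also invariant, because $S^2=\id$. So, in a suitable basis, the form has the matrix $E=\left(\begin{smallmatrix}0&1\\ \eta&0\end{smallmatrix}\right)$ with $\eta=\pm1$. The matrix $x=(x_{ij})\in M_2(H^*)$ of coefficients of $V$ satisfies $x^{\mathsf T}Ex=E=xEx^{\mathsf T}$. These relations show that $x_{11}x_{22}=x_{22}x_{11}$ and $x_{12}x_{21}=x_{21}x_{12}$. They also show that each diagonal entry commutes with each off-diagonal entry up to the factor $-\eta$.

Consequently, the coefficients of $V\ot V$ generate a commutative Hopf subalgebra of $H^*$. It is proper, since a cocommutative $H$ would be pointed. By Corollary \ref{cor:p2} it is pointed, and hence connected. So $[V]^2=4$, that is, $([V]-2)^2=-4([V]-2)$. Thus $[V]-2$ is not nilpotent modulo $3$, contrary to Theorem \ref{thm:local}.

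\emph{Case 2: some $2$-dimensional simple module $V$ is not self-dual.} Then $\Irr(H)=\{\kk,V,V^*\}$ and $r=1+2[V]+2[V^*]$. The module $V\ot V^*$ is self-dual of dimension $4$ and contains $\kk$, so $[V][V^*]=4$. The coefficient of $1$ in $[V]r$ is therefore at least $8$, which contradicts $[V]r=2r$.

\emph{Case 3: all nontrivial simple modules have dimension $3$.} If there are two of them, then both are projective and $\dim P(\kk)=9$, so $(*)$ holds. Otherwise there is just one, say $V$, and $(m_\kk,m_V)$ is $(6,1)$ or $(3,2)$. In the first case, the $9$-dimensional projective module $V\ot V^*$ would have the $18$-dimensional summand $P(\kk)$. In the second case, comparing the coefficients of $1$ in $[V]r=3r$ gives $2[V\ot V:\kk]=9$. Both are impossible.
\end{proof}

\begin{remark}
Theorem \ref{thm:p3} does not extend to dimension $p^4$. Let $a,b$ be the standard generators of the Heisenberg group over $\mathbb F_p$, and let $z=[a,b]$. Let $\Sigma$ be the direct product of this group with $\langle w\rangle\cong C_p$. The subgroups $F=\langle a,w\rangle$ and $F'=\langle b,zw\rangle$ form an exact factorization of $\Sigma$, and neither is normal. The associated bicrossed product is not simple. As algebras, it and its dual are $\kk^{\Sigma/F'}\rtimes F'$ and $\kk^{\Sigma/F}\rtimes F$. Both actions are nontrivial, so both algebras have a simple module of dimension greater than $1$.
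\end{remark}

\begin{thebibliography}{EGNO26}

\bibitem[BBG]{BBG} A. Beliakova, C. Blanchet and A. M. Gainutdinov, \emph{Modified trace is a symmetrised integral}, Selecta Math. 27 (2021).

\bibitem[CM]{CM} A. Connes and H. Moscovici, \emph{Cyclic cohomology and Hopf algebras}, Lett. Math. Phys. 48 (1999), 97--108.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem[EGNO26]{EGNO26} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories of prime Frobenius--Perron dimension}, arXiv:2612.45644.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004), 627--654.

\bibitem[Ga]{Ga} G. A. Garc\'ia, \emph{On Hopf algebras of dimension $p^3$}, Tsukuba J. Math. 29 (2005), 259--284.

\bibitem[GLL]{GLL} X. Guo, Y. Li and W. Lu, \emph{A cyclic trace formula and the classification of Hopf algebras of prime dimension}, arXiv:2612.40999.

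\bibitem[Ka]{Kal} D. Kaledin, \emph{Trace theories and localization}, Contemp. Math. 643 (2015), 227--262.

\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher Frobenius--Schur indicators}, Mem. Amer. Math. Soc. 181 (2006), no. 855.

\bibitem[Lo]{Lo} M. Lorenz, \emph{Representations of finite-dimensional Hopf algebras}, J. Algebra 188 (1997), 476--505.

\bibitem[Ma]{Mas} A. Masuoka, \emph{Semisimplicity criteria for irreducible Hopf algebras in positive characteristic}, Proc. Amer. Math. Soc. 137 (2009), 1925--1932.

\bibitem[Mo]{Mont} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Reg. Conf. Ser. Math. 82, AMS, 1993.

\bibitem[Ng]{Ng} S.-H. Ng, \emph{Non-semisimple Hopf algebras of dimension $p^2$}, J. Algebra 255 (2002), 182--197.

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010), 1--46.

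\bibitem[NW19]{NW19} S.-H. Ng and X. Wang, \emph{Hopf algebras of prime dimension in positive characteristic}, arXiv:1810.00476.

\bibitem[NW23]{NW} S.-H. Ng and X. Wang, \emph{On Hopf algebras of dimension $p^n$ in characteristic $p$}, arXiv:2308.10471.

\bibitem[NgW]{NgW} V. C. Nguyen and X. Wang, \emph{Pointed $p^3$-dimensional Hopf algebras in positive characteristic}, Algebra Colloq. 25 (2018), 399--436.

\bibitem[NZ]{NZ} W. D. Nichols and M. B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. 111 (1989), 381--385.

\bibitem[Ra76]{Rad76} D. E. Radford, \emph{The order of the antipode of a finite dimensional Hopf algebra is finite}, Amer. J. Math. 98 (1976), 333--355.

\bibitem[Ra94]{Rad94} D. E. Radford, \emph{The trace function and Hopf algebras}, J. Algebra 163 (1994), 583--622.

\bibitem[Sc]{Sch} H.-J. Schneider, \emph{Normal basis and transitivity of crossed products for Hopf algebras}, J. Algebra 152 (1992), 289--312.

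\bibitem[St]{St} D. \c Stefan, \emph{Hopf algebras of low dimension}, J. Algebra 211 (1999), 343--361.

\bibitem[WW]{WW} L. Wang and X. Wang, \emph{Classification of pointed Hopf algebras of dimension $p^2$ over any algebraically closed field}, arXiv:1212.5626.

\bibitem[ZLY]{ZLY} X. Zhen, G. Liu and J. Yu, \emph{Hopf algebras of dimension $pq$ are trivial}, arXiv:2611.39864.

\bibitem[Zh]{Zhu} Y. Zhu, \emph{Hopf algebras of prime dimension}, Int. Math. Res. Not. 1994, no. 1, 53--59.

\end{thebibliography}

\end{document}
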